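\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Elementary proofs of the central limit theorems for local depth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francisci, Agostinelli, Nieto-Reyes and Vidyashankar proved two central limit theorems for sample local depth functions. One is uniform in the location and in the localizing parameter. In the other, the localizing parameter $\tau_n$ tends to zero. We give short, self-contained proofs of both. First, we construct polynomially many brackets for the sets that define local depth, under an arbitrary distribution, using only Fubini's theorem and Markov's inequality. Second, we deduce the uniform theorem from one telescoping sum. No Vapnik--Chervonenkis theory, symmetrization, decoupling or Suslin measurability is needed. Third, we prove the second theorem in $\R^p$ under the condition $n\tau_n^p\to\infty$, which is weaker than the original one and is also necessary. The proofs cover lens, spherical, $\beta$-skeleton and simplicial depth at once.
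\end{abstract}

\section{Introduction}

A depth function measures how central a point is for a multivariate distribution. Simplicial depth \citep{Liu90} and lens depth \citep{LM11} do so through the probability that a random simplex or a random lens contains the point. Local depths \citep{AR11} count only small simplices or lenses, and can therefore detect several modes. \citet{FANV20}, cited below as FANV, developed their asymptotic theory as a basis for clustering. The purpose of this paper is to simplify that theory.

Let $P$ be a Borel probability measure on $\R^p$, let $k\ge2$, and put $Q=P^{\otimes k}$. A local depth has the form
\[
LGD(x,\tau)=Q(Z_\tau(x)),\qquad x\in\R^p,\quad \tau\in[0,\infty],
\]
where $Z_\tau(x)\subset(\R^p)^k$ is a symmetric Borel set, that is, one invariant under permutations of the $k$ points. The main example is the local lens depth $LLD$, with $k=2$ and
\begin{equation}\label{lens}
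Z_\tau(x)=\bigl\{(x_1,x_2):\ \max_{i=1,2}\norm{x-x_i}\le\norm{x_1-x_2}\le\tau\bigr\}.
\end{equation}

The two main results of FANV on the sample local depth are a central limit theorem uniform in $(x,\tau)$ (their Theorem 2.4) and a central limit theorem under extreme localization, $\tau=\tau_n\to0$ (their Theorem 2.5). We prove both, with weaker hypotheses. All references are to the 2020 version. The journal version \citep{FANV23} also considers more general kernels, which we do not treat.

FANV derive the uniform theorem from the theory of U-processes of \citet{AG93}, which rests on randomization, decoupling and inequalities for Rademacher chaos. To apply it they need the Vapnik--Chervonenkis (VC) property of the kernels, Suslin measurability, a covering number bound, and an entropy estimate for the continuity of the Gaussian limit. For simplicial depth the case $\tau=\infty$ is due to \citet{Dum92} and \citet{AG93}. The more recent moment bounds of \citet{GKN23} for non-local depths also rely on VC classes.

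Our proof replaces all of these tools by brackets. The sets $Z_\tau(x)$ are built from half-spaces in suitable coordinates. Whether a point lies in $\{g\ge s\}$ is determined by the rank of its $g$-value, and ranks are averages of comparisons $g(u)\le g(w)$. For linear $g$, these comparisons are half-spaces with one parameter fewer. Induction on the number of parameters then gives polynomially many brackets for every distribution. Afterwards, each supremum is dominated by finitely many U-statistics. These need no decomposition into linear and degenerate parts, and they raise no measurability problem.

That half-spaces have polynomially many brackets is known, with much better exponents than ours; see \citet{BKMS19}, \citet{HRS20} and \citet{DGM21}. Those proofs use $\varepsilon$-nets for VC classes and triangulations of polytopes, or packing theorems and Mnets. We have not seen the argument by ranks elsewhere. It extends the classical quantile brackets on the line, and pairing points to eliminate a coordinate goes back to \citet{Meg84}. The other ingredients are classical, and we prove them in the simple form needed. They are the projection and averaging devices of \citet{Hoe48,Hoe63} and chaining with brackets \citep{Dud78,Oss87}, which \citet{AG93} also use for U-processes. Under extreme localization we keep the plan of FANV, namely projection followed by Lindeberg's theorem. The gain there comes from a remainder bound that takes the localization into account.

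Section \ref{sec:results} contains the statements and verifies their hypotheses for each depth. Section \ref{sec:conclusion} has some closing comments, and Appendix \ref{sec:proofs} has the proofs. We write $\lambda$ for Lebesgue measure on $\R^p$, $\overline B_r(x)$ for the closed ball, and $\mu g$ for $\int g\,d\mu$. Sets are identified with their indicators.

\section{Local depth and its limit theorems}\label{sec:results}

We assume two properties of the sets $Z_\tau(x)$.
\begin{itemize}
\item[(Z1)] $Z_\tau(x)$ is obtained by a fixed finite sequence of unions and intersections from sets $\{\inp{\theta}{\phi}\ge s\}$. Here each $\phi$ is a fixed Borel map from $(\R^p)^k$ to a Euclidean space, and only $\theta$ and $s$ depend on $(x,\tau)$.
\item[(Z2)] $Z_\tau(x)=(x,\dots,x)+\tau Z_1(0)$ for $0<\tau<\infty$. Moreover, $Z_1(0)\subset\overline B_r(0)^k$ for some $r$, and $\Lambda_1:=\lambda^{\otimes k}(Z_1(0))>0$.
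\end{itemize}
The set \eqref{lens} satisfies (Z1), because it is defined by
\[
2\inp{x}{x_i}+\bigl(\norm{x_1-x_2}^2-\norm{x_i}^2\bigr)\ge\norm{x}^2\quad(i=1,2),\qquad -\norm{x_1-x_2}\ge-\tau .
\]
For $\tau=\infty$ the last inequality is replaced by the one with $\theta=0$, $s=0$. It satisfies (Z2) with $r=1$, since $(v,-v)$ is interior to $Z_1(0)$ when $0<\norm v<1/2$.

\subsection{Analytic properties}

\begin{definition}
On a probability space $(\Omega,\mu)$, an \emph{$\varepsilon$-bracket} is a pair of measurable sets $A\subset B$ with $\mu(B\setminus A)\le\varepsilon$. It \emph{covers} $Z$ if $A\subset Z\subset B$. A family of sets is \emph{tame} if there is a constant $C$ such that, for every $\varepsilon\in(0,1)$, some collection of at most $C\varepsilon^{-C}$ $\varepsilon$-brackets covers all its members.
\end{definition}

If two families are tame, so are the families of their pairwise unions and of their pairwise intersections. Indeed, on taking unions or intersections of brackets, the sizes add and the counts multiply. The next result therefore shows that the sets $Z_\tau(x)$ form a tame family for $Q$, whatever $P$ is.

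\begin{proposition}\label{prop:tame}
Let $(\Omega,\mu)$ be a probability space and $\phi:\Omega\to\R^d$ a measurable map. Then the sets $\{\inp\theta\phi\ge s\}$, with $\theta\in\R^d$ and $s\in\R$, form a tame family.
\end{proposition}

When $P$ has a density $f$, its \emph{$\tau$-approximation} is
\[
f_\tau(x)=\tau^{-p}\bigl(LGD(x,\tau)/\Lambda_1\bigr)^{1/k},\qquad 0<\tau<\infty .
\]
By (Z2), $f_\tau(x)^k$ is the mean of $f(x_1)\cdots f(x_k)$ over $Z_\tau(x)$. Hence
\begin{equation}\label{sandwich}
\inf_{\overline B_{r\tau}(x)}f\ \le\ f_\tau(x)\ \le\ \sup_{\overline B_{r\tau}(x)}f .
\end{equation}
In particular, as $\tau\to0$, $f_\tau\to f$ locally uniformly if $f$ is continuous, and uniformly if $f$ is uniformly continuous. This recovers Theorem 2.2 of FANV.

\subsection{Sample local depth}

Let $X_1,X_2,\dots$ be independent with law $P$. For $n\ge k$, let $U_n$ be the random probability measure on $(\R^p)^k$ that gives equal mass to each tuple $(X_{i_1},\dots,X_{i_k})$ with distinct indices in $\{1,\dots,n\}$. The sample local depth is the U-statistic
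\[
LGD_n(x,\tau)=U_n(Z_\tau(x)),
\]
and its first projection is $\J_{x,\tau}(y)=\Pr\bigl((y,X_2,\dots,X_k)\in Z_\tau(x)\bigr)$. Convergence in distribution in the space $\ell^\infty(\Gamma)$ of bounded functions on $\Gamma$ is meant in the sense of Hoffmann-J{\o}rgensen.

\begin{theorem}\label{thm:uclt}
For every $P$ and every $\Gamma\subset\R^p\times[0,\infty]$,
\[
\sqrt n\,(LGD_n-LGD)\xrightarrow{\ d\ }k\,W\quad\text{in }\ell^\infty(\Gamma),
\]
where $W$ is a tight centered Gaussian process with covariance
\[
\gamma(t,t')=\int\J_t\,\J_{t'}\,dP-LGD(t)\,LGD(t'),\qquad t,t'\in\Gamma .
\]
\end{theorem}

For the lens depth this is Theorem 2.4 of FANV, without their hypothesis that $\gamma(t,t)>0$ on $\Gamma$. The same brackets give their Theorem 2.3.

\begin{theorem}\label{thm:lln}
For every $P$, $\sup_{x,\tau}\abs{LGD_n(x,\tau)-LGD(x,\tau)}\to0$ almost surely.
\end{theorem}

For extreme localization, define $f_{\tau,n}$ like $f_\tau$, with $LGD_n$ in place of $LGD$. Let $Z_1(0)|_y$ be the section of $Z_1(0)$ at $x_1=y$, and put
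\[
\Lambda_1^{*2}=\int\bigl(\lambda^{\otimes(k-1)}(Z_1(0)|_y)\bigr)^2\,dy .
\]
By (Z2), $0<\Lambda_1^{*2}<\infty$.

\begin{theorem}\label{thm:local}
Suppose that $P$ has a density $f$ that is continuous at $x$, with $f(x)>0$. Let $0<\tau_n\to0$. Then
\[
\sqrt{n\tau_n^p}\,\bigl(f_{\tau_n,n}(x)-f_{\tau_n}(x)\bigr)\xrightarrow{\ d\ }N\Bigl(0,\frac{\Lambda_1^{*2}}{\Lambda_1^2}f(x)\Bigr)
\]
if and only if $n\tau_n^p\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:root}
If, in addition, $n\tau_n^p\to\infty$, then
\[
\sqrt{n\tau_n^p}\,\Bigl(\sqrt{f_{\tau_n,n}(x)}-\sqrt{f_{\tau_n}(x)}\Bigr)\xrightarrow{\ d\ }N\Bigl(0,\frac{\Lambda_1^{*2}}{4\Lambda_1^2}\Bigr).
\]
\end{corollary}

\begin{remark}
Theorem 2.5 and Corollary 2.4 of FANV assume $n\tau_n^{3p}\to\infty$, and their Appendix D assumes $n\tau_n^{(2p+1)p}\to\infty$ for simplicial depth. Both conditions imply ours. They are described there as necessary, but Theorem \ref{thm:local} shows that they are not. This matters for the centering. If $f$ is Lipschitz near $x$, $n\tau_n^p\to\infty$ and $n\tau_n^{p+2}\to0$, then \eqref{sandwich} allows $f_{\tau_n}(x)$ to be replaced by $f(x)$.
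\end{remark}

\subsection{Other local depths}

We check (Z1) and (Z2) for the remaining depths to which FANV apply these theorems.

For the local $\beta$-skeleton depth, with $\beta\ge1$ and $k=2$, put $v_{ij}=x_i+(2/\beta-1)x_j$. The set $Z_\tau(x)$ is given by
\[
\norm{v_{ij}-(2/\beta)x}\le\norm{x_1-x_2}\le\tau\quad\text{for }\{i,j\}=\{1,2\}.
\]
The case $\beta=1$ is the local spherical depth. Expanding the square gives (Z1), as for \eqref{lens}. Since $v_{ij}-(2/\beta)x=(x_i-x_j)+(2/\beta)(x_j-x)$, (Z2) holds with $r=\beta$. The pairs $(v,-v)$ above are again interior points.

For the local simplicial depth, $k=p+1$, and $Z_\tau(x)$ consists of the tuples of diameter at most $\tau$ whose convex hull contains $x$. Property (Z2) holds with $r=1$, a small regular simplex centered at $0$ being an interior point. For (Z1), given a non-empty $I\subset\{1,\dots,k\}$, let $M_I$ be the matrix with columns $(1,x_i)$, $i\in I$. Put $N_I=(M_I^\top M_I)^{-1}M_I^\top$ if these columns are independent, and $N_I=0$ otherwise. Every point of a convex hull is a convex combination of affinely independent vertices. So $x$ is in the hull exactly when, for some $I$, the vector $v=(1,x)$ satisfies $N_Iv\ge0$ and $M_IN_Iv=v$. These conditions are finitely many linear inequalities in $v$ whose coefficients are Borel functions of the tuple. The diameter is handled as for \eqref{lens}. Thus (Z1) holds, degenerate simplices included.

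\section{Concluding remarks}\label{sec:conclusion}

Theorems \ref{thm:uclt} and \ref{thm:lln} use only (Z1), and Theorem \ref{thm:local} uses only (Z2). Beyond elementary measure theory, the proofs need the classical central limit theorems, the delta method, and the standard characterization of weak convergence in $\ell^\infty(\Gamma)$ quoted in the appendix. The price of the short induction is that the exponent it gives in Proposition \ref{prop:tame} grows exponentially with $d$, whereas \citet{DGM21} obtain $O(d)$. This affects only the constant in \eqref{modulus} below, but their bound would be preferable for finite-sample estimates.

\appendix

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
We use induction on $d$, over all probability spaces. For $d=0$ the only sets are $\emptyset$ and $\Omega$. Let $d\ge1$.

\emph{Comparisons are tame.} Consider the sets
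\[
C_\theta=\{(u,w)\in\Omega^2:\ \inp\theta{\phi(u)}\le\inp\theta{\phi(w)}\}.
\]
Write $\phi(w)-\phi(u)=(\psi,\rho)$ and $\theta=(\theta',\theta_d)$ in $\R^{d-1}\times\R$. Put $\chi=\psi/\abs\rho$ where $\rho\ne0$, and $\chi=\psi$ elsewhere. Then
\[
C_\theta=\bigcup_{\sigma\in\{-1,0,1\}}\{\sign\rho=\sigma\}\cap\{\inp{\theta'}\chi\ge-\sigma\theta_d\}.
\]
By induction, these sets form a tame family for $\mu^{\otimes2}$. So there is a list of measurable sets, of length polynomial in $1/\varepsilon$, such that each $C_\theta$ contains a listed set $L$ with $\mu^{\otimes2}(C_\theta\setminus L)\le\varepsilon^2$.

\emph{Ranks give brackets.} Let $g=\inp\theta\phi$ and $H=\{g\ge s\}$. Choose $L$ as above, and let $\alpha$ be the multiple of $\varepsilon$ with $\alpha\le\mu(H)<\alpha+\varepsilon$. Define approximate ranks from above and from below:
\begin{equation}\label{ranks}
\begin{aligned}
a(w)&:=\mu\{u:(w,u)\in L\}\ \le\ \mu\{g\ge g(w)\},\\
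b(w)&:=\mu\{u:(u,w)\in L\}\ \le\ \mu\{g\le g(w)\}.
\end{aligned}
\end{equation}
If $w\in H$, then $a(w)\le\mu(H)$. If $w\notin H$, then $b(w)\le1-\mu(H)$. Hence
\[
A:=\{b>1-\alpha\}\ \subset\ H\ \subset\ \{a\le\alpha+\varepsilon\}=:B .
\]
The pair $(A,B)$ depends only on $(L,\alpha)$, so polynomially many pairs occur. It suffices to show that $\mu(B\setminus A)\le5\varepsilon$.

By Fubini's theorem, the gap in each inequality of \eqref{ranks} has integral at most $\varepsilon^2$. By Markov's inequality, both gaps are at most $\varepsilon$ outside a set of measure at most $2\varepsilon$. For every $w\in B\setminus A$ outside that set, $g(w)$ belongs to the interval
\[
T=\bigl\{y\in\R:\ \mu\{g\ge y\}\le\alpha+2\varepsilon,\quad\mu\{g\le y\}\le1-\alpha+\varepsilon\bigr\}.
\]
For $y\le y'$ in $T$,
\[
\mu\{y\le g\le y'\}=\mu\{g\ge y\}+\mu\{g\le y'\}-1\le3\varepsilon .
\]
Exhausting $T$ by compact intervals gives $\mu\{g\in T\}\le3\varepsilon$, as required.
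\end{proof}

The next two lemmas are standard estimates in the manner of \citet{Hoe63,Hoe48}. Put $\nu_n=\sqrt n\,(U_n-Q)$ and $m=\lfloor n/k\rfloor$, so that $n\le2km$.

\begin{lemma}\label{lem:max}
Let $g_1,\dots,g_M$ be Borel functions on $(\R^p)^k$ with $\abs{g_i}\le1$ and $Qg_i^2\le\delta^2$, where $\delta\ge1/\sqrt m$. Then
\[
E\max_i\abs{\nu_ng_i}\le\sqrt{2k}\,\delta\log(2eM).
\]
\end{lemma}

\begin{proof}
Let $g$ be one of the functions. Permute the sample, cut its first $km$ terms into $m$ blocks of length $k$, and average $g$ over the blocks. The blocks are independent with law $Q$, and the mean of these averages over all permutations is $U_ng$. For $\abs z\le1$, convexity of the exponential and the bound $e^u\le1+u+u^2$ on $[-1,1]$ give
\[
Ee^{zm(U_ng-Qg)}\le\bigl(e^{-zQg}\,Qe^{zg}\bigr)^m\le\bigl(e^{-zQg}(1+zQg+z^2\delta^2)\bigr)^m\le e^{mz^2\delta^2}.
\]
Taking $z=\pm1/(\delta\sqrt m)$, we get
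\begin{equation}\label{exp}
E\exp\bigl(\sqrt m\,\abs{U_ng-Qg}/\delta\bigr)\le2e .
\end{equation}
Sum over $g_1,\dots,g_M$, apply Jensen's inequality, and use $n\le2km$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $D\subset\R^p$ be a Borel set with $q=P(D)>0$, and let $Z\subset D^k$ be a symmetric Borel set. Put $\J(y)=\Pr((y,X_2,\dots,X_k)\in Z)$. Then
\[
U_n(Z)-Q(Z)=\frac kn\sum_{i=1}^n\bigl(\J(X_i)-Q(Z)\bigr)+R_n,\qquad ER_n^2\le q^{2k}\sum_{c=2}^k\Bigl(\frac{k^2}{nq}\Bigr)^c .
\]
\end{lemma}

\begin{proof}
For a $k$-subset $I$ of $\{1,\dots,n\}$, let $K_I$ be the indicator that $(X_i)_{i\in I}\in Z$. Then $U_n(Z)$ is the average of the $K_I$. With $\zeta=\Var\J(X_1)$, the covariance of $K_I$ and $\J(X_i)$ is $\zeta$ if $i\in I$, and $0$ otherwise. So the linear term has variance $k^2\zeta/n$, and this is also its covariance with $U_n(Z)$. Therefore $ER_n^2=\Var U_n(Z)-k^2\zeta/n$.

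Now $\Var U_n(Z)$ is the average of $\Cov(K_I,K_{I'})$ over all pairs $(I,I')$. The proportion of pairs with $\abs{I\cap I'}=c$ is at most $\binom kc(k/n)^c\le(k^2/n)^c$. For such a pair, the covariance is $0$ if $c=0$, is $\zeta$ if $c=1$, and is always at most $EK_IK_{I'}\le q^{2k-c}$. Summing over $c$ proves the bound.
\end{proof}

We use the following characterization \citep[Theorem 18.14]{vdV98}. Maps $V_n$ with values in $\ell^\infty(\Gamma)$ converge in distribution to a tight limit if and only if two conditions hold:
\begin{itemize}
\item[(a)] their finite-dimensional distributions converge;
\item[(b)] for all $\varepsilon,\eta>0$ there is a finite partition $(\Gamma_i)$ of $\Gamma$ such that, in outer probability,
\[
\limsup_n{\Pr}^*\Bigl(\max_i\sup_{t,t'\in\Gamma_i}\abs{V_n(t)-V_n(t')}\ge\varepsilon\Bigr)\le\eta .
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:uclt}]
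For $t=(x,\tau)$ write $Z(t)=Z_\tau(x)$ and $V_n(t)=\nu_nZ(t)$. Lemma \ref{lem:proj} with $D=\R^p$ gives $\sqrt nR_n\to0$ in $L^2$ for each $t$. So the multivariate central limit theorem yields (a), with centered Gaussian limits of covariance $k^2\gamma$.

We turn to (b). By Proposition \ref{prop:tame} and (Z1), there is a constant $\kappa$ such that, for each $j\ge1$, at most $e^{\kappa j}$ brackets of size $4^{-j}$ cover the sets $Z(t)$. Choose one of them, $A_j(t)\subset Z(t)\subset B_j(t)$, for each $t$. Fix $l\ge1$. Let $N$ be the largest integer with $4^N\le m$, and take $n$ so large that $N\ge l$. Then
\[
V_n(t)-\nu_nA_l(t)=\sum_{j=l}^{N-1}\nu_n\bigl(A_{j+1}(t)-A_j(t)\bigr)+\nu_n\bigl(Z(t)\setminus A_N(t)\bigr).
\]
As $t$ varies, $A_{j+1}(t)-A_j(t)$ ranges over at most $e^{\kappa(2j+1)}$ functions, each with second moment at most $2\cdot4^{-j}$. The set in the last term lies in $\Delta(t)=B_N(t)\setminus A_N(t)$, which ranges over at most $e^{\kappa N}$ sets. Since $U_n$ and $Q$ are positive measures,
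\[
\bigl|\nu_n\bigl(Z(t)\setminus A_N(t)\bigr)\bigr|\le\sqrt n\max\{U_n(\Delta(t)),Q(\Delta(t))\}\le\abs{\nu_n\Delta(t)}+\sqrt n\,4^{-N}.
\]
Here $\sqrt n\,4^{-N}\le2\sqrt{2k}\,2^{-N}$, because $n\le2km<2k\,4^{N+1}$.

Replace each $\abs{\nu_n(\cdot)}$ in these bounds by its maximum over the finitely many possible arguments. Apply Lemma \ref{lem:max} with $\delta=2^{1-j}$ to the $j$-th term, and with $\delta=2^{-N}$ to $\Delta(t)$. We obtain a measurable random variable $Y_{n,l}$ with
\begin{equation}\label{modulus}
\sup_t\abs{V_n(t)-\nu_nA_l(t)}\le Y_{n,l},\qquad EY_{n,l}\le C\sum_{j\ge l}j\,2^{-j},
\end{equation}
where $C$ depends only on $k$ and $\kappa$. Partition $\Gamma$ according to the value of $A_l(t)$. On each part, $V_n$ oscillates by at most $2Y_{n,l}$. For large $l$, Markov's inequality gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
For a Borel set $A$, \eqref{exp} with $\delta=1$ bounds $\Pr(\abs{U_n(A)-Q(A)}>\varepsilon)$ by $2e^{1-\varepsilon\sqrt m}$, which is summable in $n$. So, almost surely, $U_n(A)\to Q(A)$ for all the countably many sets $A_j(t)$ and $B_j(t)$. On that event, $\limsup_n\sup_t\abs{U_n(Z(t))-Q(Z(t))}\le4^{-j}$ for every $j$.
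\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} and Corollary \ref{cor:root}]
Put $h=\tau_n^p$, $Z=Z_{\tau_n}(x)$ and $D=\overline B_{r\tau_n}(x)$, and take $q$, $\J$ and $R_n$ from Lemma \ref{lem:proj}. Uniformly on $D$, the density is $f(x)(1+o(1))$. Hence, by (Z2),
\[
q\asymp h,\qquad Q(Z)\sim\Lambda_1(f(x)h)^k,\qquad P\J^2\sim\Lambda_1^{*2}(f(x)h)^{2k-1},\qquad 0\le\J\le q^{k-1}.
\]

Suppose that $nh\to\infty$, and let $\rho_n=U_n(Z)/Q(Z)$. By Lemma \ref{lem:proj},
\[
\sqrt{nh}\,(\rho_n-1)=\sum_{i=1}^nk\sqrt{\frac hn}\,\Bigl(\frac{\J(X_i)}{Q(Z)}-1\Bigr)+\frac{\sqrt{nh}\,R_n}{Q(Z)},
\]
and the last term has second moment $O(1/(nh))$. The summands are independent, centered and uniformly $O((nh)^{-1/2})$, so Lindeberg's condition holds. Their total variance is
\[
k^2h\Bigl(\frac{P\J^2}{Q(Z)^2}-1\Bigr)\longrightarrow\sigma^2:=\frac{k^2\Lambda_1^{*2}}{\Lambda_1^2f(x)} .
\]
Thus $\sqrt{nh}\,(\rho_n-1)\to N(0,\sigma^2)$ in distribution. For $\alpha>0$, \eqref{sandwich} and the delta method at the point $1$ give
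\[
\sqrt{nh}\,\bigl(f_{\tau_n,n}(x)^\alpha-f_{\tau_n}(x)^\alpha\bigr)=f_{\tau_n}(x)^\alpha\sqrt{nh}\,\bigl(\rho_n^{\alpha/k}-1\bigr)\xrightarrow{\ d\ }N\Bigl(0,\frac{\alpha^2\sigma^2}{k^2}f(x)^{2\alpha}\Bigr).
\]
The theorem's limit is the case $\alpha=1$, and the corollary is the case $\alpha=1/2$.

Conversely, suppose that $nh$ is bounded along a subsequence. Along it, the probability $(1-q)^n$ that $D$ contains no observation stays away from zero. On that event $f_{\tau_n,n}(x)=0$. So the laws of the normalized statistics have atoms whose masses stay away from zero. This is impossible if they converge to a normal law, since distribution functions converge uniformly when the limit is continuous.
\end{proof}

\end{document}
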